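# The principal transmission condition without Wiener–Hopf decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=\operatorname{Op}(p(\xi))$ have a homogeneous $C^1$ symbol of order $2a>0$ satisfying the principal $\mu$-transmission condition at $\mathbb R^n_+$. Grubb proved an integration by parts formula for $P$ over $\mathbb R^n_+$, together with mapping properties in the $\mu$-transmission spaces and, for strongly elliptic $P$, solvability and regularity results. We give short proofs of all three theorems, for the full range of parameters.

The method is to subtract one explicit operator from $P$. The remainder maps the transmission spaces into the appropriate Sobolev spaces over the *whole* of $\mathbb R^n$, so its contribution to the formula vanishes by Plancherel's theorem. The elliptic results follow from the Lax–Milgram lemma and tangential translation invariance. Neither a sum decomposition nor a factorization of Wiener–Hopf type is used.

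## 1. Introduction

Integration by parts formulas for fractional-order operators have a local boundary term, although the operators are nonlocal. Ros-Oton and Serra [RS14] found such a formula for $(-\Delta)^a$. Grubb [G16] extended it to pseudodifferential operators with even symbols, using the transmission spaces of [G15]. Dipierro, Ros-Oton, Serra and Valdinoci [DRSV22] treated nonsymmetric stable operators by real methods.

On the halfspace, Grubb [G22] showed that a single relation between $p(0,1)$ and $p(0,-1)$, the principal $\mu$-transmission condition, suffices for the formula

$$
\int_{\mathbb R^n_+}\big(Pu\,\partial_n\bar v+\partial_nu\,\overline{P^*v}\big)\,dx=\Gamma(\mu+1)\Gamma(\mu'+1)\,s_0\int_{\mathbb R^{n-1}}\gamma_0(u/x_n^{\mu})\,\gamma_0(\bar v/x_n^{\mu'})\,dx'. \tag{1.1}
$$

Here $\mu'=2a-\mu$, the number $\mu$ may be complex, and $P$ need not be elliptic.

The proof in [G22] is the only one we know of in this generality. It regularizes the symbol, reduces it to order zero, and splits it by Cauchy integrals into terms holomorphic in the two halfplanes, using Eskin [E81, Lemma 6.1]. It then estimates potential operators and removes the unwanted boundary terms by contour integration. The elliptic results require in addition a factorization, obtained from the logarithm of the symbol.

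We replace these steps by one observation, Proposition 4.2. A symbol of order $2a$ that is $O(\langle\xi'\rangle\langle\xi\rangle^{2a-1})$ acts on the transmission spaces as it would on ordinary Sobolev spaces over $\mathbb R^n$. Only the size of the symbol matters for this.

Several ingredients come from earlier work.

- Order-reducing operators and transmission spaces are due to Vishik, Eskin, Hörmander and Grubb; see [E81], [G15].
- Our model operator and its integration by parts formula appear in [G21, Th. 4.2], following [G16, Th. 3.1].
- Lemma 3.1 is a variant of the estimate [G22, (4.5)], used there to check the hypothesis of Eskin's lemma.
- That operators of order $2a-1$ give no boundary term is [G22, Lemma 6.3]. Here the same is shown for the entire remainder, which has order $2a$.
- Gaining tangential regularity first and then using the equation is the classical scheme for elliptic differential equations [N55], [H85, App. B.2].

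The proofs below take only textbook facts on Sobolev spaces and the Fourier transform as known. They are listed in Section 4.1.

*Plan of the paper:* Section 2 states the results. Section 3 contains the symbol estimate. Section 4 treats mapping properties and the Dirichlet problem. Section 5, which is independent of Section 4.3, proves (1.1). Section 6 applies the same argument to the halfways Green's formula.

## 2. Presentation of the results

Let $n\ge2$, $x=(x',x_n)$, $\mathbb R^n_\pm=\{\pm x_n>0\}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. We write $r^+$ for restriction to $\mathbb R^n_+$, $e^+$ for extension by zero, and $\gamma_0$ for the boundary value from $x_n>0$. Set

$$
\mathcal Fu(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx,\qquad \operatorname{Op}(p)=\mathcal F^{-1}p\,\mathcal F,\qquad \operatorname{Op}(p)^*=\operatorname{Op}(\bar p).
$$

A measurable symbol is *of order* $m$ if it is $O(\langle\xi\rangle^m)$. Its operator then maps $H^s(\mathbb R^n)$ continuously into $H^{s-m}(\mathbb R^n)$ for all $s$, and any two such operators commute.

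The restricted and the supported Sobolev spaces are

$$
\overline H^s=r^+H^s(\mathbb R^n),\qquad \dot H^s=\{u\in H^s(\mathbb R^n)\mid \operatorname{supp}u\subset\overline{\mathbb R}{}^n_+\}.
$$

For $\nu\in\mathbb C$, let $\chi_\pm^\nu=(\langle\xi'\rangle\pm i\xi_n)^\nu$ (principal branch) and $\Xi^\nu_\pm=\operatorname{Op}(\chi^\nu_\pm)$. These operators have order $\operatorname{Re}\nu$. The *$\mu$-transmission space* is

$$
H^{\mu(t)}=\Xi_+^{-\mu}e^+\overline H^{\,t-\operatorname{Re}\mu},\qquad t>\operatorname{Re}\mu-\tfrac12,
$$

where $\Xi_+^{-\mu}e^+w$ is given the norm of $w$. For $\operatorname{Re}\mu>-1$, the space $\mathcal E_\mu\cap\mathcal E'$ consists of the functions $e^+x_n^\mu\varphi$ with $\varphi\in C^\infty(\overline{\mathbb R}{}^n_+)$ compactly supported.

**Assumption 2.1.** *$P=\operatorname{Op}(p)$, where $p$ is $C^1$ for $\xi\neq0$ and positively homogeneous of degree $2a>0$. The number $\mu\in\mathbb C$ satisfies*

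$$
p(0,-1)=e^{i\pi(2a-2\mu)}p(0,1).
$$

This is the principal $\mu$-transmission condition. With $\delta=\mu-a$, $\mu'=a-\delta$ and $s_0=e^{-i\pi\delta}p(0,1)$, it reads

$$
p(0,\pm1)=s_0e^{\pm i\pi\delta}. \tag{2.1}
$$

**Assumption 2.2.** *Assumption 2.1 holds, $\operatorname{Re}p(\xi)\ge c_0|\xi|^{2a}$ with $c_0>0$, and $|\operatorname{Re}\delta|<\frac12$.*

A strongly elliptic $p$ admits exactly one such $\mu$, given by $2\pi i\delta=\log p(0,1)-\log p(0,-1)$. Thus our two assumptions are Assumptions 3.2 and 3.1 of [G22], respectively.

**Example 2.3.** The operator $(-\Delta)^{1/2}+b\cdot\nabla$, $b\in\mathbb R^n$, satisfies Assumption 2.2 with $a=\frac12$, $\delta=\frac1\pi\arctan b_n$ and $s_0=(1+b_n^2)^{1/2}$.

The next three theorems are the main results of [G22], where they have the same numbers.

**Theorem 2.4.** *Under Assumption 2.1, the map $r^+P\colon H^{\mu(t)}\to\overline H^{\,t-2a}$ is continuous whenever $-\frac12<t-\operatorname{Re}\mu<\frac32$.*

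For the second theorem, let $\widehat P$ be Eskin's regularization of $P$, with symbol $\widehat p(\xi)=p(\langle\xi'\rangle\xi'/|\xi'|,\xi_n)$.

**Theorem 2.5.** *Let Assumption 2.2 hold, and let $-\frac12<t-\operatorname{Re}\mu<\frac32$.*

*1° The operator $P-\widehat P$ has order $2a-1$, and $r^+\widehat P\colon H^{\mu(t)}\to\overline H^{\,t-2a}$ is a homeomorphism.*

*2° If $u\in\dot H^\sigma$ for some $\sigma>\operatorname{Re}\mu-\frac12$, and $r^+Pu\in\overline H^{\,t-2a}$, then $u\in H^{\mu(t)}$.*

**Theorem 2.6.** *Let Assumption 2.1 hold, with $\operatorname{Re}\mu>-1$ and $\operatorname{Re}\mu'>-1$. Then (1.1) holds for all*

$$
u\in H^{\mu(t)},\quad v\in H^{\bar\mu'(t')},\qquad t>\operatorname{Re}\mu+\tfrac12,\quad t'>\operatorname{Re}\mu'+\tfrac12 .
$$

*In particular it holds for $u\in\mathcal E_\mu\cap\mathcal E'$ and $v\in\mathcal E_{\bar\mu'}\cap\mathcal E'$.*

As in [G22], the two integrals over $\mathbb R^n_+$ are in general Sobolev dualities. They are specified in (5.1). The side condition $t,t'\ge a$ that appears in [G22, Th. 6.4] is not needed.

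All three proofs start from the splitting

$$
P=P_0+R,\qquad P_0=s_0\,\Xi_-^{\mu'}\Xi_+^{\mu}. \tag{2.2}
$$

For $P_0$, the statements follow from the definition of $H^{\mu(t)}$ and ordinary integration by parts. For $R$, we need only a bound on its symbol.

## 3. The principal $\mu$-transmission condition as an estimate

Let $\varrho=p-s_0\chi_-^{\mu'}\chi_+^\mu$ be the symbol of $R$.

**Lemma 3.1.** *Under Assumption 2.1,*

$$
|\varrho(\xi)|\le C\langle\xi'\rangle^{\theta}\langle\xi\rangle^{2a-\theta}\qquad\text{for }0\le\theta\le1. \tag{3.1}
$$

*Proof.* Since $\langle\xi'\rangle\le\langle\xi\rangle$, it suffices to take $\theta=1$. Where $|\xi_n|\le\langle\xi'\rangle$, the estimate holds because $\varrho$ has order $2a$ and $\langle\xi\rangle\le\sqrt2\langle\xi'\rangle$. Where $\pm\xi_n>\langle\xi'\rangle$, homogeneity gives

$$
\varrho(\xi)=|\xi_n|^{2a}g_\pm\Big(\frac{\xi'}{|\xi_n|},\frac{\langle\xi'\rangle}{|\xi_n|}\Big),\qquad g_\pm(\eta',\tau)=p(\eta',\pm1)-s_0(\tau\mp i)^{\mu'}(\tau\pm i)^{\mu}.
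$$

The function $g_\pm$ is Lipschitz for $|\eta'|\le1$, $0\le\tau\le1$. By (2.1), $g_\pm(0,0)=p(0,\pm1)-s_0e^{\pm i\pi\delta}=0$. Hence $|\varrho(\xi)|\le C\langle\xi'\rangle|\xi_n|^{2a-1}$, and $|\xi_n|$ is comparable to $\langle\xi\rangle$ in this region. ∎

Condition (3.1) makes sense for any measurable $p$, given $s_0,\mu,\mu'$ with $\mu+\mu'=2a$. It is unaffected by adding a symbol of order $2a-1$ to $p$. It also passes to the adjoint, with $(s_0,\mu,\mu')$ replaced by $(\bar s_0,\bar\mu',\bar\mu)$, since

$$
P^*=\bar s_0\,\Xi_-^{\bar\mu}\Xi_+^{\bar\mu'}+R^*. \tag{3.2}
$$

## 4. Mapping properties and the Dirichlet problem

### 4.1 Function spaces

We use the following standard facts; see [H85, App. B.2], [LM72, Ch. 1], or the summary in [G15, Sect. 1.1–1.2].

**(A)** The spaces $\overline H^s$ and $\dot H^{-s}$ are dual to one another under

$$
\langle f,h\rangle=(2\pi)^{-n}\int_{\mathbb R^n}\mathcal FF\;\overline{\mathcal Fh}\,d\xi,\qquad F\in H^s(\mathbb R^n)\text{ any extension of }f.
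$$

This pairing extends $\int_{\mathbb R^n_+}f\bar h\,dx$, and its value does not depend on which admissible $s$ is used. We put $\langle h,f\rangle=\overline{\langle f,h\rangle}$.

**(B)** For $|s|<\frac12$, the map $r^+\colon\dot H^s\to\overline H^s$ is a homeomorphism with inverse $e^+$.

**(C)** Let $\mathcal S_+$ be the space of smooth functions on $\overline{\mathbb R}{}^n_+$ that decrease rapidly together with all derivatives. It is dense in every $\overline H^s$. For $s>\frac12$, the trace $\gamma_0\colon\overline H^s\to L_2(\mathbb R^{n-1})$ is continuous.

**(D)** The operator $\Xi^\nu_\pm$ preserves support in $\overline{\mathbb R}{}^n_\pm$. Hence $\Xi^\nu_{-,+}(r^+F)=r^+\Xi_-^\nu F$ is well defined, and for all $s$ there are homeomorphisms

$$
\Xi_+^\nu\colon\dot H^s\to\dot H^{s-\operatorname{Re}\nu},\qquad \Xi^\nu_{-,+}\colon\overline H^s\to\overline H^{\,s-\operatorname{Re}\nu}.
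$$

Their inverses are obtained by changing $\nu$ to $-\nu$. By (A), $\langle\Xi^\nu_{-,+}f,h\rangle=\langle f,\Xi_+^{\bar\nu}h\rangle$.

**(E)** The operator $\langle D'\rangle^\theta=\operatorname{Op}(\langle\xi'\rangle^\theta)$, $\theta\in\mathbb R$, acts in $x'$ only. It therefore acts in both scales $\dot H^s$ and $\overline H^s$, with order $\max\{\theta,0\}$, and commutes with $r^+$.

The spaces $H^{\mu(t)}$ decrease as $t$ grows. By (B) and (D),

$$
H^{\mu(t)}=\dot H^t\qquad\text{for }|t-\operatorname{Re}\mu|<\tfrac12. \tag{4.1}
$$

The next lemma does not involve $P$, and serves only to identify the boundary values in (1.1). It is known ([G15, Prop. 4.1, Th. 5.1], [G21, Sect. 6]). We include a direct proof.

**Lemma 4.1.** *Let $\operatorname{Re}\mu>-1$ and $u=e^+x_n^\mu\varphi$ with $\varphi\in\mathcal S_+$. Then $u=\Xi_+^{-\mu}e^+w$ with $w\in\mathcal S_+$, so $u$ lies in every $H^{\mu(t)}$. Moreover,*

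$$
\gamma_0w=\Gamma(\mu+1)\,\gamma_0(u/x_n^\mu). \tag{4.2}
$$

*Proof.* Let a tilde denote Fourier transformation in $x'$, and fix a positive integer $k>\operatorname{Re}\mu$. For fixed $\xi'$, the operator $\Xi_+^{\mu-k}$ is convolution in $x_n$ with $e^+x_n^{k-\mu-1}e^{-\langle\xi'\rangle x_n}/\Gamma(k-\mu)$. It therefore sends $\tilde u$ to $e^+x_n^k\psi$, where

$$
\psi(\xi',x_n)=\frac1{\Gamma(k-\mu)}\int_0^1(1-\tau)^{k-\mu-1}\tau^\mu e^{-\langle\xi'\rangle(1-\tau)x_n}\,\tilde\varphi(\xi',\tau x_n)\,d\tau .
$$

One of $\tau x_n$ and $(1-\tau)x_n$ is at least $x_n/2$, so differentiation under the integral shows that $\psi\in\mathcal S_+$. The beta integral gives $k!\,\psi(\xi',0)=\Gamma(\mu+1)\tilde\varphi(\xi',0)$.

Now apply $(\langle\xi'\rangle+\partial_n)^k$. Because of the factor $x_n^k$, no terms supported at $x_n=0$ arise. Thus $\Xi_+^\mu u=e^+w$, where $\tilde w=(\langle\xi'\rangle+\partial_n)^k(x_n^k\psi)\in\mathcal S_+$ and $\tilde w(\xi',0)=k!\,\psi(\xi',0)$. ∎

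For general $u=\Xi_+^{-\mu}e^+w\in H^{\mu(t)}$ with $t>\operatorname{Re}\mu+\frac12$, the weighted trace $\gamma_0(u/x_n^\mu)$ means the continuous extension given by (4.2), as in [G15] and [G22].

### 4.2 Forward mapping properties

For $u=\Xi_+^{-\mu}e^+w$ we have

$$
r^+P_0u=s_0\,r^+\Xi_-^{\mu'}e^+w=s_0\,\Xi_{-,+}^{\mu'}w. \tag{4.3}
$$

By (D), $r^+P_0\colon H^{\mu(t)}\to\overline H^{\,t-2a}$ is continuous for all $t>\operatorname{Re}\mu-\frac12$. The remainder has the corresponding property without restriction to $\mathbb R^n_+$.

**Proposition 4.2.** *Let $R=\operatorname{Op}(\varrho)$ with $\varrho$ satisfying (3.1). For $\nu\in\mathbb C$ and $-\frac12<t-\operatorname{Re}\nu<\frac32$, the map*

$$
R\colon H^{\nu(t)}\to H^{t-2a}(\mathbb R^n)
$$

*is continuous.*

*Proof.* Let $u=\Xi_+^{-\nu}e^+w$ with $w\in\overline H^s$, $s=t-\operatorname{Re}\nu$. Choose $\theta\in[0,1]$ with $|s-\theta|<\frac12$. By (E) and (B), $W=e^+\langle D'\rangle^\theta w$ lies in $\dot H^{s-\theta}$. Also $\langle D'\rangle^{-\theta}W=e^+w$, since both sides lie in $\dot H^{s-\theta}$ and restrict to $w$. Therefore

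$$
Ru=\big(R\langle D'\rangle^{-\theta}\big)\,\Xi_+^{-\nu}W .
$$

Here $\Xi_+^{-\nu}W\in H^{t-\theta}(\mathbb R^n)$ depends continuously on $w$, and $R\langle D'\rangle^{-\theta}$ has order $2a-\theta$ by (3.1). ∎

*Proof of Theorem 2.4.* Combine (4.3), Lemma 3.1 and Proposition 4.2 with $\nu=\mu$. ∎

This proof applies to every measurable $p$ satisfying (3.1).

### 4.3 The strongly elliptic case

**Proposition 4.3.** *Let $p$ be measurable and satisfy (3.1), with $s_0\ne0$ and $|\operatorname{Re}\mu-a|<\frac12$. Suppose that $\operatorname{Re}p(\xi)\ge c\langle\xi\rangle^{2a}$ with $c>0$. Then $r^+P\colon H^{\mu(t)}\to\overline H^{\,t-2a}$ is a homeomorphism for $-\frac12<t-\operatorname{Re}\mu<\frac32$.*

*Proof.* The map is continuous by Section 4.2, so it suffices to prove bijectivity. Call $t$ *good* if the map is bijective. Let $J$ be the interval $|t-\operatorname{Re}\mu|<\frac12$, on which (4.1) applies.

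*Step 1: $a$ is good.* We have $a\in J$. The form

$$
\langle r^+Pu,v\rangle=(2\pi)^{-n}\int p\,\mathcal Fu\,\overline{\mathcal Fv}\,d\xi
$$

is bounded and coercive on $\dot H^a$, so the Lax–Milgram lemma applies.

*Step 2: if $\sigma\in J$ is good and $0\le\theta\le1$, then $t=\sigma+\theta$ is good.* Injectivity follows from $H^{\mu(t)}\subset\dot H^\sigma$. Given $f\in\overline H^{\,t-2a}$, solve

$$
r^+Pv=\langle D'\rangle^\theta f\in\overline H^{\,\sigma-2a},\qquad v\in\dot H^\sigma,
$$

and put $u=\langle D'\rangle^{-\theta}v\in\dot H^\sigma$. Then $r^+Pu=f$. By (3.1), $Ru=R\langle D'\rangle^{-\theta}v\in H^{t-2a}(\mathbb R^n)$. Writing $u=\Xi_+^{-\mu}e^+w$, we get from (4.3)

$$
s_0\,\Xi^{\mu'}_{-,+}w=f-r^+Ru\in\overline H^{\,t-2a}.
$$

By (D), $w\in\overline H^{\,t-\operatorname{Re}\mu}$, that is, $u\in H^{\mu(t)}$.

*Step 3: conclusion.* By Steps 1 and 2, every $t\in J$ with $t\ge a$ is good. Now let $t\in J$ with $t<a$. The adjoint of $r^+P\colon\dot H^t\to\overline H^{\,t-2a}$ is

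$$
r^+P^*\colon\dot H^{2a-t}\to\overline H^{\,-t}.
$$

By (3.2), $P^*$ satisfies the hypotheses with $\bar\mu'$ in place of $\mu$. Since $2a-t>a$ and $|2a-t-\operatorname{Re}\mu'|<\frac12$, this adjoint is bijective by the case just treated. So all of $J$ is good. One more application of Step 2 covers $J+[0,1]$, which is the asserted interval. ∎

*Proof of Theorem 2.5.* Strong ellipticity gives $s_0\neq0$.

1° The point $\eta=(\langle\xi'\rangle\xi'/|\xi'|,\xi_n)$ satisfies $|\eta|=\langle\xi\rangle$ and $|\eta-\xi|\le1$. The first relation gives $\operatorname{Re}\widehat p(\xi)\ge c_0\langle\xi\rangle^{2a}$. The second shows that $p-\widehat p$ has order $2a-1$: use the mean value theorem for $|\xi|\ge2$ and boundedness for $|\xi|\le2$. Thus $\widehat p$ satisfies (3.1), and Proposition 4.3 applies.

2° Lowering $\sigma$, we may assume that $\sigma\in J$ and $\sigma\le t$. Let $S$ be the operator whose symbol is the indicator function of the unit ball. Proposition 4.3 applies to $P+S$. Since $Su$ lies in every $H^s(\mathbb R^n)$, we have $r^+(P+S)u\in\overline H^{\,t-2a}$. Surjectivity at $t$ gives $u_1\in H^{\mu(t)}$ with the same image, and injectivity at $\sigma$ gives $u=u_1$. ∎

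## 5. The integration by parts formula

### 5.1 Proof of Theorem 2.6

For a sufficiently small $\varepsilon\in\,]0,1[$, write

$$
u=\Xi_+^{-\mu}e^+w,\qquad v=\Xi_+^{-\bar\mu'}e^+z,\qquad w,z\in\overline H^{\frac12+\varepsilon}.
$$

By Section 4.2, applied to $P$ and $P^*$, and by (4.1),

$$
\begin{aligned}
r^+Pu&\in\overline H^{\frac12+\varepsilon-\operatorname{Re}\mu'},&\qquad \partial_nv&\in\dot H^{\operatorname{Re}\mu'-\frac12-\varepsilon},\\
r^+P^*v&\in\overline H^{\frac12+\varepsilon-\operatorname{Re}\mu},&\qquad \partial_nu&\in\dot H^{\operatorname{Re}\mu-\frac12-\varepsilon}.
\end{aligned}\tag{5.1}
$$

The left-hand side of (1.1) is the sum of dualities

$$
I(P)=\langle r^+Pu,\partial_nv\rangle+\langle\partial_nu,r^+P^*v\rangle=I(P_0)+I(R).
$$

*The remainder.* By Proposition 4.2, $Ru$ and $R^*v$ have the regularity listed in (5.1) on all of $\mathbb R^n$. They can therefore serve as the extensions in (A), which gives

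$$
I(R)=(2\pi)^{-n}\int_{\mathbb R^n}\varrho\,\mathcal Fu\,\overline{\mathcal Fv}\;\big(\overline{i\xi_n}+i\xi_n\big)\,d\xi=0 .
$$

*The model operator.* Use (4.3) and its analogue for $P_0^*$, and transpose by (D). This gives

$$
I(P_0)=s_0\big(\langle w,\partial_ne^+z\rangle+\langle\partial_ne^+w,z\rangle\big).
$$

When $w,z\in\mathcal S_+$, we move the derivatives to the smooth factors, and the bracket becomes

$$
-\int_{\mathbb R^n_+}(\partial_nw\,\bar z+w\,\partial_n\bar z)\,dx=\int_{\mathbb R^{n-1}}\gamma_0w\,\overline{\gamma_0z}\,dx'.
$$

By (A)–(C), both the bracket and the boundary integral are continuous in $w,z\in\overline H^{\frac12+\varepsilon}$. They therefore agree for all such $w,z$. Inserting (4.2) for $w$ and $z$ yields (1.1). The last assertion of the theorem follows from Lemma 4.1. ∎

### 5.2 Two supplements

Theorems 2.4–2.6 are now proved. We add a verification that, for smooth data and positive exponents, the dualities are ordinary integrals. By symmetry it is enough to consider the first one.

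**Proposition 5.1.** *In Theorem 2.6, let $u\in\mathcal E_\mu\cap\mathcal E'$, $v\in\mathcal E_{\bar\mu'}\cap\mathcal E'$ and $\operatorname{Re}\mu'>0$. Then $Pu$ is smooth in $\mathbb R^n_+$, the product $Pu\,\partial_n\bar v$ is integrable there, and its integral equals $\langle r^+Pu,\partial_nv\rangle$.*

*Proof.* Let $s<\frac32-\operatorname{Re}\mu'$. We claim that for every integer $k\ge0$,

$$
\zeta x_n^k\,r^+Pu\in\overline H^{\,s+k}\qquad\text{for all }\zeta\in C_0^\infty(\mathbb R^n),\ u\in\mathcal E_\mu\cap\mathcal E'. \tag{5.2}
$$

For $k=0$ this follows from Theorem 2.4. The space $\mathcal E_\mu\cap\mathcal E'$ is preserved by $x\cdot\nabla$ and by $\partial_j$ for $j<n$. Homogeneity of $p$ gives

$$
x_n\partial_nPu=P(x\cdot\nabla u-2au)-\sum_{j<n}x_jP\partial_ju .
$$

Hence, if (5.2) holds for $k$, then $\zeta x_n^{k+1}r^+Pu$ and its first derivatives lie in $\overline H^{\,s+k}$. This characterizes membership in $\overline H^{\,s+k+1}$ [H85, App. B.2]. The claim follows, and with it the interior smoothness.

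Write $\operatorname{Re}\mu'=k+\lambda$ with $0<\lambda\le1$, and let $g=\zeta x_n^kr^+Pu$. By (5.2), $g\in L_2$. If $\lambda<1$, we can take $s+k>\frac12$, and the trace theorem bounds $\|g(\cdot,x_n)\|_{L_2}$ uniformly in $x_n$. In either case $x_n^{\lambda-1}g\in L_1$. Thus $x_n^{\operatorname{Re}\mu'-1}Pu$ is integrable over bounded subsets of $\mathbb R^n_+$.

The compactly supported function $h=\partial_nv$ is $O(x_n^{\operatorname{Re}\mu'-1})$. Let $h_j=h*j^n\phi(j\,\cdot)$, where $\phi\in C_0^\infty(\{0<x_n<1\})$ has integral 1. Then $h_j\in C_0^\infty(\mathbb R^n_+)$, with supports in a fixed bounded set. Moreover, $h_j\to h$ pointwise in $\mathbb R^n_+$ and in the space listed in (5.1). Treating $x_n\le2/j$ and $x_n>2/j$ separately, we find

$$
|h_j(x)|\le Cj\int_0^{\min\{x_n,1/j\}}(x_n-y)^{\operatorname{Re}\mu'-1}dy\le C'x_n^{\operatorname{Re}\mu'-1}.
$$

Dominated convergence in $\langle r^+Pu,h_j\rangle=\int_{\mathbb R^n_+}Pu\,\bar h_j\,dx$ finishes the proof. ∎

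**Remark 5.2.** Suppose that $p$ is only Hölder continuous on the unit sphere, with exponent $\kappa\in\,]0,1]$. The proof of Lemma 3.1 then gives (3.1) for $0\le\theta\le\kappa$. Proposition 4.2 and Theorem 2.4 follow with $\frac32$ replaced by $\frac12+\kappa$. Taking $\varepsilon<\kappa$ in Section 5.1, we obtain Theorem 2.6 unchanged. This includes the stable operators of [DRSV22], whose symbols are Hölder continuous but need not be $C^1$.

## 6. Large solutions and the halfways Green's formula

The same argument allows $u$ to behave like $x_n^{\mu-1}$. It gives [G22, Th. 7.3] without the restrictions $\operatorname{Re}\mu<a+\frac12$ and $\operatorname{Re}\mu'>0$ made there.

**Theorem 6.1.** *Let Assumption 2.1 hold, with $\operatorname{Re}\mu>0$ and $\operatorname{Re}\mu'>-1$. Let $u\in H^{(\mu-1)(t)}$ with $t>\operatorname{Re}\mu-\frac12$, and $v\in H^{\bar\mu'(t')}$ with $t'>\operatorname{Re}\mu'+\frac12$. Then*

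$$
\langle r^+Pu,v\rangle-\langle u,r^+P^*v\rangle=-\Gamma(\mu)\Gamma(\mu'+1)\,s_0\int_{\mathbb R^{n-1}}\gamma_0(u/x_n^{\mu-1})\,\gamma_0(\bar v/x_n^{\mu'})\,dx'.
$$

*Proof.* Write $u=\Xi_+^{1-\mu}e^+w$ and $v=\Xi_+^{-\bar\mu'}e^+z$, with $w,z\in\overline H^{\frac12+\varepsilon}$ and $0<\varepsilon<1$. Then

$$
u\in\dot H^{\operatorname{Re}\mu-\frac12-\varepsilon},\qquad v\in\dot H^{\operatorname{Re}\mu'+\frac12-\varepsilon}.
$$

Proposition 4.2, with $\nu=\mu-1$ and $\nu=\bar\mu'$, gives

$$
Ru\in H^{-\operatorname{Re}\mu'-\frac12+\varepsilon}(\mathbb R^n),\qquad R^*v\in H^{-\operatorname{Re}\mu+\frac12+\varepsilon}(\mathbb R^n).
$$

By (A), both terms involving $R$ equal $(2\pi)^{-n}\int\varrho\,\mathcal Fu\,\overline{\mathcal Fv}\,d\xi$, so they cancel.

Since $\Xi_+^\mu u=(\langle D'\rangle+\partial_n)e^+w$, transposition by (D) shows that $P_0$ contributes

$$
s_0\Big(\big\langle(\langle D'\rangle+\partial_n)w,\,e^+z\big\rangle-\big\langle(\langle D'\rangle+\partial_n)e^+w,\,z\big\rangle\Big).
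$$

For $w,z\in\mathcal S_+$ the terms with $\langle D'\rangle$ cancel, leaving

$$
s_0\int_{\mathbb R^n_+}\partial_n(w\bar z)\,dx=-s_0\int_{\mathbb R^{n-1}}\gamma_0w\,\overline{\gamma_0z}\,dx'.
$$

By continuity, the contribution equals this boundary integral for all $w,z\in\overline H^{\frac12+\varepsilon}$. Now apply (4.2) with the exponents $\mu-1$ and $\bar\mu'$. ∎
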